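\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Small shadows force rainbow sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the ground set of an \(\ell\)-uniform family at random with \(r\) colors. We prove that if the family is much larger than its shadow at level \((1-1/r)\ell\), then it almost surely contains a sunflower whose \(j\)-th petal has color \(j\) for every \(j\). For ordinary \(r\)-sunflowers the level drops to \((1-2/r)\ell\). This gives a rainbow strengthening of the Erd\H{o}s--Szemer\'edi sunflower conjecture, and lowers the exponent of Buci\'c, He, and Lee for sunflower-free sets of vectors from \(1-1/(r-1)\) to \(1-2/r\).
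\end{abstract}

\section{Introduction}

Distinct sets \(H_1,\ldots,H_r\) form an \emph{\(r\)-sunflower} with \emph{kernel} \(C\) if they all contain \(C\) and the \emph{petals} \(H_j\setminus C\) are pairwise disjoint. A family is \emph{\(\ell\)-uniform} if it consists of \(\ell\)-element sets. Erd\H{o}s and Rado~\cite{ER60} showed that such a family without an \(r\)-sunflower has at most \((r-1)^\ell\ell!\) members, and conjectured a bound of the form \(K(r)^\ell\). The spread method of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21} led to the bound \((Cr\log\ell)^\ell\) of Bell, Chueluecha, and Warnke~\cite{BCW21}. Ge, Wang, Xu, and Zhao~\cite{GWXZ26} obtained \((50dr)^\ell\) for families of VC-dimension at most \(d\), and Shangguan~\cite{Sh26} improved this to \((Cr\log(d+1))^\ell\).

There have been two further developments. Buci\'c, He, and Lee~\cite{BHL26} proved the Erd\H{o}s--Szemer\'edi conjecture~\cite{ES78}: a family of subsets of \([n]\) without an \(r\)-sunflower has at most \(3(2-1/(16r^3))^n\) members. More recently, an exponential bound for sunflowers was announced in~\cite{OAI26}. We have not been able to consult that preprint, and nothing below depends on it.

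The spread method yields more than a sunflower. Assign to each point of the ground set a color from \([r]\), uniformly and independently, and let \(W_j\) be the set of points of color \(j\). A sunflower \(H_1,\ldots,H_r\) with kernel \(C\) is \emph{rainbow} if \(H_j\setminus C\subseteq W_j\) for every \(j\). By the robust sunflower lemma, any \((Cr\log(r\ell))^\ell\) sets of size \(\ell\) contain a rainbow sunflower with probability at least \(1/2\); see Rao~\cite{Rao25}, from whom we recall the question whether the logarithm is needed here. That lemma chooses the kernel before the coloring, and for such kernels the logarithm cannot be avoided~\cite{ALWZ21}. We obtain rainbow sunflowers below this barrier by letting the kernel depend on the coloring.

Our hypothesis concerns the \emph{shadow}
\[
\partial_t\cH=\{S:\abs{S}=t,\ S\subseteq H\text{ for some }H\in\cH\}.
\]
By the linear algebra argument of Frankl and Pach~\cite{FP83}, an \(\ell\)-uniform family of VC-dimension at most \(d\le\ell\) satisfies \(\abs{\cH}\le\abs{\partial_d\cH}\). The families considered in~\cite{GWXZ26,Sh26} therefore have large shadows. We treat the opposite case.

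\begin{theorem}\label{thm:rainbow}
Let \(r\ge2\), \(\ell\ge1\), and \(t=\lfloor(1-1/r)\ell\rfloor\). Let \(\cH\) be a nonempty \(\ell\)-uniform family, and choose \(Y\in\cH\) uniformly and independently of the coloring. With probability at least
\[
1-r^{\ell-t+1}\frac{\abs{\partial_t\cH}}{\abs{\cH}},
\]
there is a rainbow sunflower \(H_1,\ldots,H_r\) in \(\cH\) whose kernel equals \(H_j\cap Y\) for every \(j\).
\end{theorem}

For example, let \(r\) be fixed and let the ground set have \(O(\ell\log\ell)\) points, as in the construction of~\cite{ALWZ21} showing that the logarithm is needed for a fixed kernel. Then \((\log\ell)^{(1-1/r+o(1))\ell}\) sets already force a rainbow sunflower with high probability. When the colors of the petals do not matter, a lower shadow suffices.

\begin{theorem}\label{thm:shadow}
Let \(r\ge3\), \(\ell\ge1\), and \(t=\lfloor(1-2/r)\ell\rfloor\). Every \(\ell\)-uniform family \(\cH\) without an \(r\)-sunflower satisfies
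\[
\abs{\cH}\le r^{\ell-t+1}\abs{\partial_t\cH}.
\]
\end{theorem}

The factor \(r^{\ell-t+1}\) is at most \(r^2(r^{2/r})^\ell\), and the base \(r^{2/r}\) tends to \(1\) as \(r\) grows. We give two applications. The first strengthens the theorem of Buci\'c, He, and Lee to rainbow sunflowers.

\begin{corollary}\label{cor:ES}
Let \(r\ge2\), put \(\gamma=1/(20r^2)\), and let \(n\) be sufficiently large in terms of \(r\). Every \(\cF\subseteq2^{[n]}\) with \(\abs{\cF}\ge e^{-\gamma n}2^n\) contains a rainbow \(r\)-sunflower with probability at least \(1-e^{-\gamma n}\).
\end{corollary}

For \(r=2\), this says that \(\{F\mathbin{\triangle}W:F\in\cF\}\) fails to be an antichain for almost every \(W\subseteq[n]\), even though \(\cF\) itself may be an antichain of exponentially small density.

The second application concerns the vector problem of Alon, Shpilka, and Umans~\cite{ASU13}. Let \(V_r(D,n)\) be the largest size of a subset of \([D]^n\) that has no \(r\) distinct vectors whose entries in each coordinate are all equal or all different. Naslund and Sawin~\cite{NS17} proved \(V_3(D,n)^{1/n}=O(D^{2/3})\), and Buci\'c, He, and Lee~\cite{BHL26} proved \(V_r(D,n)^{1/n}\le(2r)^{2/(r-1)}D^{1-1/(r-1)}\).

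\begin{corollary}\label{cor:vector}
For \(r\ge3\) and \(D,n\ge1\),
\[
V_r(D,n)^{1/n}\le\left(\frac{er^2}{2}\right)^{2/r}D^{1-2/r}.
\]
Moreover, \(V_3(D,n)^{1/n}\le4D^{1/3}\).
\end{corollary}

These results fall short of a bound independent of the ground set. In particular, they prove neither the Erd\H{o}s--Rado conjecture nor its rainbow form. Any bound \(K(r)^\ell\) supersedes Corollary~\ref{cor:vector} once \(D\) is large in terms of \(r\), and we cannot compare our constants with those of~\cite{OAI26}. We do not know how to deduce Theorem~\ref{thm:rainbow} or Corollary~\ref{cor:ES} from such a bound.

The proof combines two known ideas. One is to plant a member of the family inside a random set, as in the proof of the spread lemma by Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ22}. The other is the degree-splitting argument of Croot, Lev, and Pach~\cite{CLP17} and Ellenberg and Gijswijt~\cite{EG17}, which we use in the dual form of~\cite{BHL26}. Our contribution is to plant the \emph{same} member \(Y\) in every color class. The coloring then separates the sets outside \(Y\), so the polynomial has to control only the \(\ell\) points of \(Y\).

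\section{Proof of main results}

\subsection{Notation and Tools}

All families are finite and have a finite ground set \(X\). For \(Z\subseteq X\), write \(\cH[Z]=\{H\in\cH:H\subseteq Z\}\). A \emph{\(p\)-random} subset of \(X\) contains each point independently with probability \(p\). We write \(\one[\cdot]\) for the indicator of a statement.

Fix \(0\le t\le\ell\). To each set \(G\) associate the rational vector
\[
v(G)=\bigl(\one[S\subseteq G]\bigr)_{S\in\binom{X}{t}}.
\]
A member \(Y\) of a family \(\cG\) is \emph{\(t\)-dependent in \(\cG\)} if \(v(Y)\) lies in the span of the vectors \(v(G)\) with \(G\in\cG\setminus\{Y\}\). Otherwise it is \emph{\(t\)-isolated in \(\cG\)}. We need two standard facts about these vectors.

\begin{lemma}\label{lem:linear}
Let \(\cG\) be \(\ell\)-uniform and let \(0\le t\le\ell\).
\begin{enumerate}
\item At most \(\abs{\partial_t\cG}\) members are \(t\)-isolated in \(\cG\).
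\item If \(Y\) is \(t\)-dependent in \(\cG\), then there is \(w:\cG\to\mathbb{Q}\) with \(w(Y)=1\) and
\begin{equation}\label{eq:null}
\sum_{G\in\cG}w(G)\one[S\subseteq G]=0\qquad\text{whenever }\abs{S}\le t.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
An isolated member has coefficient zero in every linear relation among the vectors \(v(G)\), \(G\in\cG\). Hence the vectors of the isolated members are linearly independent. They vanish outside the coordinates indexed by \(\partial_t\cG\), which gives the first statement.

For the second, dependence provides \(w\) with \(w(Y)=1\) that satisfies \eqref{eq:null} for \(\abs{S}=t\). If \(\abs{S}=s<t\), then every \(\ell\)-set \(G\) satisfies
\[
\sum_{T\supseteq S,\ \abs{T}=t}\one[T\subseteq G]=\binom{\ell-s}{t-s}\one[S\subseteq G].
\]
Multiply by \(w(G)\) and sum over \(G\). The left side becomes zero and the binomial coefficient is positive, so \eqref{eq:null} holds for \(S\).
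\end{proof}

\subsection{Proof of Theorems~\ref{thm:rainbow} and~\ref{thm:shadow}}

We begin by showing that a random member, once added to a random set, is usually dependent among the members inside the resulting set.

\begin{lemma}\label{lem:plant}
Let \(\cH\) be a nonempty \(\ell\)-uniform family, let \(0\le t\le\ell\), and let \(0<p<1\). If \(Y\) is uniform in \(\cH\) and \(W\) is an independent \(p\)-random set, then
\[
\PP\bigl(Y\text{ is \(t\)-isolated in }\cH[W\cup Y]\bigr)\le p^{t-\ell}\frac{\abs{\partial_t\cH}}{\abs{\cH}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
For a fixed \(H\in\cH\), the set \(W\cup H\) is distributed as \(W\) conditioned on the event \(H\subseteq W\), which has probability \(p^\ell\). Let \(I(W)\) be the number of \(t\)-isolated members of \(\cH[W]\). The probability in the statement is then
\[
\frac{1}{\abs{\cH}}\sum_{H\in\cH}p^{-\ell}\,
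\PP\bigl(H\subseteq W\text{ and \(H\) is \(t\)-isolated in }\cH[W]\bigr)
=\frac{\EE\, I(W)}{p^\ell\abs{\cH}}.
\]
By Lemma~\ref{lem:linear}, \(I(W)\le\abs{\partial_t(\cH[W])}\). Every set in this shadow belongs to \(\partial_t\cH\) and is contained in \(W\). Therefore \(\EE\, I(W)\le p^t\abs{\partial_t\cH}\).
\end{proof}

The next lemma turns dependence in \(r\) different families into control over how their members meet \(Y\).

\begin{lemma}\label{lem:poly}
Let \(\varphi\in\mathbb{Q}[a_1,\ldots,a_r]\) have total degree at most \(s\) and satisfy \(\varphi(1,\ldots,1)\ne0\). Suppose that \(0\le t\le\ell\) and \(r(t+1)>s\ell\). If \(Y\) is \(t\)-dependent in each of the \(\ell\)-uniform families \(\cG_1,\ldots,\cG_r\), then there are \(G_j\in\cG_j\), not all equal to \(Y\), such that
\[
\varphi\bigl(\one[x\in G_1],\ldots,\one[x\in G_r]\bigr)\ne0\qquad\text{for every }x\in Y.
\]
\end{lemma}

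\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put
\[
P(G_1,\ldots,G_r)=\prod_{x\in Y}\varphi\bigl(\one[x\in G_1],\ldots,\one[x\in G_r]\bigr).
\]
Expand the product and use that each indicator equals its own square. This writes \(P\) as a linear combination of functions
\begin{equation}\label{eq:monomial}
\prod_{j=1}^r\one[S_j\subseteq G_j],\qquad\text{where }S_j\subseteq Y\text{ and }\sum_{j=1}^r\abs{S_j}\le s\ell.
\end{equation}
Since \(s\ell<r(t+1)\), each of these has \(\abs{S_j}\le t\) for some \(j\).

Let \(w_j:\cG_j\to\mathbb{Q}\) be given by Lemma~\ref{lem:linear}. Multiply \eqref{eq:monomial} by \(w_1(G_1)\cdots w_r(G_r)\) and sum over \(\cG_1\times\cdots\times\cG_r\). The result is
\[
\prod_{j=1}^r\sum_{G\in\cG_j}w_j(G)\one[S_j\subseteq G],
\]
and one of its factors vanishes by \eqref{eq:null}. By linearity,
\[
\sum_{G_1\in\cG_1,\ldots,G_r\in\cG_r}w_1(G_1)\cdots w_r(G_r)\,P(G_1,\ldots,G_r)=0.
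\]
The tuple \((Y,\ldots,Y)\) contributes \(\varphi(1,\ldots,1)^\ell\ne0\). Hence \(P\) is nonzero on some other tuple, which is the required one.
\end{proof}

We now apply these lemmas to the color classes. Given \(Y\in\cH\) and the coloring, put
\[
\cG_j=\cH[W_j\cup Y]\qquad(1\le j\le r),
\]
and let \(\mathcal{E}_t\) be the event that \(Y\) is \(t\)-dependent in every \(\cG_j\). Each \(W_j\) is \((1/r)\)-random. Thus, for a uniformly random \(Y\), Lemma~\ref{lem:plant} and a union bound give
\begin{equation}\label{eq:event}
\PP(\mathcal{E}_t)\ge1-r^{\ell-t+1}\frac{\abs{\partial_t\cH}}{\abs{\cH}}.
\end{equation}
No independence between the color classes is needed here.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
By \eqref{eq:event}, it suffices to find the sunflower when \(\mathcal{E}_t\) occurs. Apply Lemma~\ref{lem:poly} to
\[
\varphi(a_1,\ldots,a_r)=\prod_{i=1}^{r-1}(a_1+\cdots+a_r-i).
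\]
This polynomial has degree \(r-1\) and is nonzero at \((1,\ldots,1)\), and the choice of \(t\) gives \(r(t+1)>(r-1)\ell\). We obtain \(H_j\in\cG_j\), not all equal to \(Y\), such that each point of \(Y\) lies in none or all of them. Hence \(C=H_j\cap Y\) does not depend on \(j\).

If \(C=Y\), then uniformity gives \(H_j=Y\) for all \(j\), which is excluded. So \(\abs{C}<\ell\), and each \(H_j\setminus C=H_j\setminus Y\) is a nonempty subset of \(W_j\). The sets \(H_1,\ldots,H_r\) are therefore distinct and form a rainbow sunflower with kernel \(C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Suppose that \(\abs{\cH}>r^{\ell-t+1}\abs{\partial_t\cH}\). By \eqref{eq:event}, we may fix \(Y\) and a coloring for which \(\mathcal{E}_t\) occurs. This time we apply Lemma~\ref{lem:poly} to
\[
\varphi(a_1,\ldots,a_r)=\prod_{i=2}^{r-1}(a_1+\cdots+a_r-i),
\]
which for \(r=3\) is the polynomial of Naslund and Sawin~\cite{NS17}. Its degree is \(r-2\), and \(r(t+1)>(r-2)\ell\). We obtain \(H_j\in\cG_j\), not all equal to \(Y\), such that each point of \(Y\) lies in exactly \(0\), \(1\), or \(r\) of them.

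A point outside \(Y\) lies in at most one \(H_j\), because \(H_j\setminus Y\subseteq W_j\). Consequently all pairwise intersections equal one set \(C\subseteq Y\). If two of the \(H_j\) coincided, then \(\abs{C}=\ell\), and every \(H_j\) would equal \(Y\). Thus \(H_1,\ldots,H_r\) are distinct and form an \(r\)-sunflower, a contradiction.
\end{proof}

\subsection{Proof of the corollaries}

For Corollary~\ref{cor:ES}, we pass to a link whose members are small compared with its ground set, so that its shadow is automatically small.

\begin{proof}[Proof of Corollary~\ref{cor:ES}]
By Hoeffding's inequality, at most \(2e^{-n/18}2^n\) subsets of \([n]\) have size outside \([n/3,2n/3]\). For large \(n\) this is at most \(\abs{\cF}/2\). Hence there is \(k\in[n/3,2n/3]\) such that \(\cF\) contains at least \(\alpha\binom nk\) sets of size \(k\), where \(\alpha=e^{-\gamma n}/(2n)\).

Put \(\ell=\lfloor n/(12r)\rfloor\) and \(N=n-k+\ell\). Since \(\binom nk\binom k\ell=\binom n{k-\ell}\binom N\ell\), double counting gives a set \(B\) of size \(k-\ell\) for which
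\[
\cH=\{F\setminus B:F\in\cF,\ \abs{F}=k,\ B\subseteq F\}
\]
has at least \(\alpha\binom N\ell\) members. This is an \(\ell\)-uniform family on \(N\) points. Adding \(B\) to the members of a rainbow sunflower in \(\cH\) gives a rainbow sunflower in \(\cF\).

We have \(N-\ell=n-k\ge n/3\ge4r\ell\), so for \(1\le i\le\ell\),
\[
\binom N{i-1}\Big/\binom Ni=\frac{i}{N-i+1}\le\frac1{4r}.
\]
With \(t=\lfloor(1-1/r)\ell\rfloor\), it follows that \(\abs{\partial_t\cH}\le\binom Nt\le(4r)^{t-\ell}\binom N\ell\). By Theorem~\ref{thm:rainbow} and \(\ell-t\ge\ell/r\), the probability that there is no rainbow sunflower is at most
\[
\frac{r\,4^{-\ell/r}}{\alpha}\le8rn\exp\left(\gamma n-\frac{n\ln4}{12r^2}\right).
\]
Since \((\ln4)/12>1/10\), this is at most \(e^{-\gamma n}\) for large \(n\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vector}]
Identify \(z\in[D]^n\) with the set \(\{(i,z_i):i\in[n]\}\). The forbidden configurations of vectors then become the \(r\)-sunflowers, and the shadow at level \(t\) has at most \(\binom ntD^t\) members.

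If \(\cF\subseteq[D]^n\) has no \(r\)-sunflower, then neither does \(\cF^m\subseteq[D]^{mn}\). Indeed, project a sunflower in \(\cF^m\) to one factor. If two of the projections coincide, then in each coordinate of that factor the entries are not all different, so all \(r\) projections coincide. The projections cannot be pairwise distinct, since they would form a sunflower in \(\cF\). Thus the \(r\) vectors agree on every factor, which is impossible.

Let \(m\) be a multiple of \(r\), and put \(M=mn\). Theorem~\ref{thm:shadow} applied to \(\cF^m\) gives
\[
\abs{\cF}^m\le r^{2M/r+1}\binom{M}{2M/r}D^{(1-2/r)M}.
\]
Use \(\binom M{2M/r}\le(er/2)^{2M/r}\), take \(M\)-th roots, and let \(m\to\infty\). This proves the first bound. For \(r=3\), use \(\binom M{2M/3}\le(27/4)^{M/3}\) instead, which gives
\[
\abs{\cF}^{1/n}\le\left(\frac{243D}{4}\right)^{1/3}\le4D^{1/3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

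\bibitem{ASU13} N.~Alon, A.~Shpilka, and C.~Umans. On sunflowers and matrix multiplication. \emph{Comput. Complexity}, 22:219--243, 2013.

\bibitem{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194, 2021.

\bibitem{BCW21} T.~Bell, S.~Chueluecha, and L.~Warnke. Note on sunflowers. \emph{Discrete Math.}, 344:112367, 2021.

\bibitem{BHL26} M.~Buci\'c, F.~He, and H.~Lee. Proof of the Erd\H{o}s--Szemer\'edi sunflower conjecture. arXiv:2610.26686, 2026.

\bibitem{CLP17} E.~Croot, V.~F. Lev, and P.~P. Pach. Progression-free sets in \(\mathbb{Z}_4^n\) are exponentially small. \emph{Ann. of Math.}, 185:331--337, 2017.

\bibitem{EG17} J.~S. Ellenberg and D.~Gijswijt. On large subsets of \(\mathbb{F}_q^n\) with no three-term arithmetic progression. \emph{Ann. of Math.}, 185:339--343, 2017.

\bibitem{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

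\bibitem{ES78} P.~Erd\H{o}s and E.~Szemer\'edi. Combinatorial properties of systems of sets. \emph{J. Combin. Theory Ser. A}, 24:308--313, 1978.

\bibitem{FP83} P.~Frankl and J.~Pach. On the number of sets in a null \(t\)-design. \emph{European J. Combin.}, 4:21--23, 1983.

\bibitem{GWXZ26} G.~Ge, J.~Wang, Z.~Xu, and X.~Zhao. Bounded VC-dimension implies the Erd\H{o}s--Rado sunflower conjecture. arXiv:2609.18995, 2026.

\bibitem{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A second moment proof of the spread lemma. Preprint, 2022.

\bibitem{NS17} E.~Naslund and W.~Sawin. Upper bounds for sunflower-free sets. \emph{Forum Math. Sigma}, 5:e15, 2017.

\bibitem{OAI26} OpenAI. An exponential bound for sunflowers. Preprint, November 24, 2026.

\bibitem{Rao25} A.~Rao. The story of sunflowers. arXiv:2509.14790, 2025.

\bibitem{Sh26} C.~Shangguan. Thresholds and spread in set systems of bounded VC-dimension. arXiv:2609.30263, 2026.

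\end{thebibliography}

\end{document}
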